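\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\wh}{\widehat}

\title{A short proof of the central limit theorem\\ for the empirical extremogram of random fields}
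\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The empirical extremogram of a regularly varying random field is asymptotically normal under mixing and anti-clustering conditions, as shown by Buhl and Kl\"uppelberg.
We give a short proof of their theorem.
Because exceedances are rare, the anti-clustering condition bounds products of summands in $L^1$.
Stein's expansion of the characteristic function can therefore be carried out on a ball of fixed radius.
The argument needs no blocks, no preliminary computation of the asymptotic variance and no fourth-order sum over growing neighbourhoods.
It also shows that two of the hypotheses can be omitted and that the restriction on the threshold can be relaxed.
\end{abstract}

\noindent
{\em AMS 2010 Subject Classifications:} primary: 60F05, 60G70, 62G32; secondary: 62M30.

\noindent
{\em Keywords:} anti-clustering condition, extremogram, max-stable process, random field, spatial mixing, Stein's method.

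\section{Introduction}

For a stationary regularly varying process, the extremogram gives the limiting probability of an extreme event at a prescribed lag, conditional on one at the origin.
Davis and Mikosch \cite{DM} introduced it for time series and used a blocking argument to prove a CLT for its empirical version.

Cho, Davis and Ghosh \cite{CDG} obtained such a CLT for random fields on a grid by adapting the method of Bolthausen \cite{Bo}.
Buhl and Kl\"uppelberg \cite[Theorem~4.2]{BK} refined this approach so that it admits higher thresholds, and in \cite{BK2} they carried it over to grids that grow in only some directions.
Damek, Mikosch, Zhao and Zienkiewicz \cite[Section~2]{DMZZ} give a proof by blocks in dimension two.
They assume a stretched exponential mixing rate which is uniform in the sizes of both index sets, so their argument does not cover the theorem of \cite{BK}.

The proof in \cite{BK} first determines the asymptotic variance and compares it with a truncated variance, which serves as normalisation.
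It then verifies Bolthausen's criterion by a Taylor expansion over balls of radius $r_n\to\infty$.
The quadratic term leads to a fourfold sum of covariances over these balls.
A further step is needed to treat several lags jointly.

In this paper we prove the same theorem from one pointwise inequality, \eqref{key} below.
The summands are centred indicators of rare events, so the anti-clustering condition controls the absolute moments of their products, and not only their covariances.
Hence all sites at a distance between a fixed $k$ and $r_n$ can be discarded by the triangle inequality.
Only a ball of fixed radius is left for the Taylor expansion.
There the remainder is bounded trivially, and the quadratic term requires just a law of large numbers at a single fixed lag.
The limit variance emerges from the resulting differential equation for the characteristic function.
Several lags, boundary sites and singular limits need no separate treatment.

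The expansion itself is due to Stein \cite{St}, and its characteristic function form to Tikhomirov \cite{Ti} and Bolthausen \cite{Bo}.
Dividing the lags at $k$ and $r_n$ is how the variance is computed in \cite{DM} and \cite[Lemma~5.1]{BK}.
Our simplification comes from making this division inside Stein's expansion instead.
Related devices are the nested neighbourhoods of compound Poisson approximation (Roos \cite{Ro}) and the truncations in Lindeberg's method for random fields (Dedecker \cite{De}, El Machkouri \cite{EM}).
We use no result from these papers.
Apart from textbook facts on weak and vague convergence, the proof relies only on the covariance inequality \eqref{cov}.

Sections~\ref{S2} and~\ref{S3} fix the model and the estimator.
Section~\ref{S4} states the CLT and applies it to max-stable fields.
Section~\ref{S5} contains the whole proof.

\section{Regularly varying random fields}\label{S2}

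Only values on the lattice enter the results, so we consider a strictly stationary real field $\{X(s):s\in\Z^d\}$.
It may be the restriction of a field on $\R^d$.
For finite $I\subset\Z^d$ we write $X_I=(X(s))_{s\in I}$.

\begin{definition}[Regular variation]
The field is \emph{regularly varying} if there is a sequence $0<a_n\to\infty$ with $n^d\,\P(|X(0)|>a_n)\to1$ such that, for each finite $I\subset\Z^d$,
\begin{equation}\label{rv}
n^d\,\P(X_I/a_n\in\cdot\,)\to\mu_I
\end{equation}
vaguely on $\overline\R{}^{|I|}\setminus\{0\}$, where $\mu_I$ is a non-null Radon measure. We put $\mu=\mu_{\{0\}}$.
\end{definition}

The convergence \eqref{rv} holds on every $\mu_I$-continuity set that is bounded away from $0$; see \cite{Re}.

\begin{definition}[Extremogram]
For $\mu$-continuous Borel sets $A,B\subset\overline\R\setminus\{0\}$ with $\mu(A)>0$, the \emph{extremogram} is
\[
\rho_{AB}(h)=\lim_{n\to\infty}\P\big(X(h)/a_n\in B\mid X(0)/a_n\in A\big),\qquad h\in\Z^d.
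\]
\end{definition}

\section{The empirical extremogram on a regular grid}\label{S3}

The field is observed on $\cals_n=\{1,\dots,n\}^d$.
Fix a norm $\|\cdot\|$ on $\R^d$, a radius $\gamma>0$ and lags $\calh=\{h_1,\dots,h_p\}\subset\Z^d$ of norm at most $\gamma$.
Let $\calb(s)=\{u\in\Z^d:\|u-s\|\le\gamma\}$ and $Y(s)=X_{\calb(s)}$. Define
\[
D_i=\{y: y_0\in A,\ y_{h_i}\in B\},\quad 1\le i\le p,\qquad D_{p+1}=\{y:y_0\in A\},
\]
where $y$ has coordinates indexed by $\calb(0)$.
As in \cite[Sections~3 and~5]{BK}, these are taken to be $\mu_{\calb(0)}$-continuity sets bounded away from $0$.
This is automatic when the $\mu$-continuous sets $A$ and $B$ are bounded away from $0$.
Put $\mu_i=\mu_{\calb(0)}(D_i)$, so that $\mu_{p+1}=\mu(A)$, and
\begin{equation}\label{tau}
\tau_{ij}(h)=\lim_{n\to\infty}n^d\,\P\big(Y(0)/a_n\in D_i,\ Y(h)/a_n\in D_j\big),\qquad h\in\Z^d.
\end{equation}
This limit exists by \eqref{rv} with $I=\calb(0)\cup\calb(h)$.
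Indeed, the set involved is bounded away from $0$, and its boundary is null because, away from $0$, the marginals of $\mu_I$ on both balls equal $\mu_{\calb(0)}$.
Note that $\tau_{ij}(0)=\mu_{\calb(0)}(D_i\cap D_j)$ and $\tau_{ij}(h)=\tau_{ji}(-h)$.

\begin{definition}[Empirical and pre-asymptotic extremogram]
Let $m=m_n\to\infty$ be integers with $m_n/n\to0$, and let $\cals_n(h)=\{s\in\cals_n:s+h\in\cals_n\}$. For $h\in\calh$ set
\begin{align*}
\wh\rho_{AB,m_n}(h)&=\frac{|\cals_n(h)|^{-1}\sum_{s\in\cals_n(h)}\one\{X(s)/a_m\in A,\ X(s+h)/a_m\in B\}}
{|\cals_n|^{-1}\sum_{s\in\cals_n}\one\{X(s)/a_m\in A\}},\\[1mm]
\rho_{AB,m_n}(h)&=\P\big(X(h)/a_m\in B\mid X(0)/a_m\in A\big).
\end{align*}
The estimator is set to $0$ if its denominator vanishes.
\end{definition}

\section{CLT for the empirical extremogram}\label{S4}

Dependence is measured by the mixing coefficients of the vector field $Y$.
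These are the coefficients in \cite[(4.2)]{BK}, on which the proof given there is based.

\begin{definition}[$\alpha$-mixing coefficients]
For $k,\ell\in\mathbb N$ and $r\ge0$, let $\alpha_{k,\ell}(r)$ be the supremum of $|\P(A_1\cap A_2)-\P(A_1)\P(A_2)|$ over all $A_j\in\sigma(Y(s):s\in\Gamma_j)$ and all $\Gamma_1,\Gamma_2\subset\Z^d$ with $|\Gamma_1|\le k$, $|\Gamma_2|\le\ell$ and $\operatorname{dist}(\Gamma_1,\Gamma_2)\ge r$.
\end{definition}

If $U_1,U_2$ are bounded real variables, measurable with respect to two such $\sigma$-algebras, then
\begin{equation}\label{cov}
|\cov(U_1,U_2)|\le4\,\|U_1\|_\infty\|U_2\|_\infty\,\alpha_{k,\ell}(r);
\end{equation}
see \cite[Theorem~17.2.1]{IL} or \cite[Section~1.2]{Do}. For $\epsilon>0$ write
\[
E_\epsilon(s)=\Big\{\max_{u\in\calb(s)}|X(u)|>\epsilon a_m\Big\}.
\]
The conditions of \cite{BK} are the following, where $r_n\to\infty$ and the sums run over $h\in\Z^d$.
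\begin{itemize}
\item[(M1)] $\alpha_{k,\ell}(r)\to0$ as $r\to\infty$, for all $k,\ell\in\mathbb N$.
\item[(M2)] $m_n^2r_n^2/n\to0$.
\item[(M3)] For every $\epsilon>0$,
\[
\delta_\epsilon(k):=\limsup_{n\to\infty}\ m_n^d\sum_{k<\|h\|\le r_n}\P\big(E_\epsilon(0)\cap E_\epsilon(h)\big)\to0,\qquad k\to\infty.
\]
\item[(M4)] (i) $m_n^d\sum_{\|h\|>r_n}\alpha_{1,1}(\|h\|)\to0$;\\
(ii) $\sum_{h}\alpha_{k,\ell}(\|h\|)<\infty$ for $2\le k+\ell\le4$;\\
(iii) $(m_nn)^{d/2}\,\alpha_{1,n^d}(r_n)\to0$.
\end{itemize}
Together, (M2) and (M4ii) clearly imply
\begin{itemize}
\item[(M2$^*$)] $(m_n^2/n)^d\sum_{h}\min\{m_n^{-d},\alpha_{2,2}(\|h\|)\}\to0$.
\end{itemize}

\begin{theorem}\label{main}
Let $X$ be strictly stationary and regularly varying, and let $A$, $B$ and $\calh$ be as in Section~\ref{S3}.
Let $m_n,r_n\to\infty$ with $m_n/n\to0$ and $r_n/m_n\to0$.
Assume {\rm(M1)--(M4)} or, more generally, only {\rm(M2$^*$)}, {\rm(M3)} and {\rm(M4iii)}. Then the series
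\[
\Sigma_{ij}=\sum_{h\in\Z^d}\tau_{ij}(h),\qquad 1\le i,j\le p+1,
\]
converge, and as $n\to\infty$,
\begin{equation}\label{clt}
\Big(\frac n{m_n}\Big)^{d/2}\big(\wh\rho_{AB,m_n}(h)-\rho_{AB,m_n}(h)\big)_{h\in\calh}\std\caln(0,\Pi).
\end{equation}
Here $\Pi=\mu(A)^{-4}F\Sigma F^\top$, and $F$ is the $p\times(p+1)$ matrix $[\,\mu(A)\,\mathrm{Id}_p,\ -(\mu_1,\dots,\mu_p)^\top]$.
\end{theorem}

\begin{remark}
Under (M1)--(M4) this is \cite[Theorem~4.2]{BK}, where the term $h=0$ of $\Sigma_{ij}$ is written separately.
Conditions (M1) and (M4i) play no role in our proof.
In \cite[Lemma~5.1]{BK}, condition (M4i) yields convergence of variances, which the theorem does not assert and which we do not need.
\end{remark}

For max-stable fields the centring can be replaced by its limit.
The next statement is the sufficiency part of \cite[Theorem~4.4]{BK}, under our weaker conditions.

\begin{corollary}[Fr\'echet margins]\label{fre}
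In Theorem~\ref{main}, let $X$ be max-stable with standard unit Fr\'echet margins, let $a_n=n^d$, and let $A,B\subset(0,\infty)$ be open intervals bounded away from $0$.
If $n/m_n^3\to0$, then \eqref{clt} holds with $\rho_{AB}$ in place of $\rho_{AB,m_n}$.
\end{corollary}

\begin{proof}
For $x,y\in(0,\infty]$, max-stability gives a finite constant $\nu=\nu(h;x,y)$ with
\[
\P\big(X(0)\le m^dx,\ X(h)\le m^dy\big)=e^{-\nu/m^d}=1-\nu m^{-d}+O(m^{-2d}).
\]
By inclusion--exclusion, $m^d\,\P(Y(0)/a_m\in D_i)=\mu_i+O(m^{-d})$.
Hence $\rho_{AB,m_n}(h)-\rho_{AB}(h)=O(m^{-d})$, and the rescaled bias is $O((n/m^3)^{d/2})$.
\end{proof}

\begin{example}[Max-moving averages and Brown--Resnick fields]
Let $X$ be as in Corollary~\ref{fre}, and define $\theta(h)$ by $\P(X(0)\le x,X(h)\le x)=e^{-\theta(h)/x}$.
Suppose that $2-\theta(h)=O(\|h\|^{-b})$ for some $b>d$. Since
\[
\P(X(0)>x,X(h)>x)=(1-e^{-1/x})^2+e^{-\theta(h)/x}-e^{-2/x}\le x^{-2}+(2-\theta(h))/x,
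\]
a union bound gives (M3) whenever $r_n/m_n\to0$.
By \cite[Corollary~2.2]{DE}, the strong mixing coefficient of $X_I$ and $X_J$ for disjoint finite sets $I,J$ is at most $2\sum_{s\in I,u\in J}(2-\theta(s-u))$.
Thus $\alpha_{k,\ell}(r)=O(k\ell r^{-b})$, and the sum in (M2$^*$) is $O(m_n^{d(d/b-1)})$.
For $m_n=\lfloor n^{\beta_1}\rfloor$ and $r_n=n^{\beta_2}$, Theorem~\ref{main} therefore applies if
\[
\frac{d(3+\beta_1)}{2b}<\beta_2<\beta_1<\frac b{b+d}.
\]
One may take $b$ arbitrarily large for max-moving averages with geometric weights \cite[Example~4.6]{BK} and for Brown--Resnick fields with a power variogram \cite[Example~2.1]{DE}.
For these fields Corollary~\ref{fre} covers every $\beta_1\in(1/3,1)$, whereas (M2) requires $\beta_1<1/2$.
\end{example}

\section{Proof of Theorem~\ref{main}}\label{S5}

We assume (M2$^*$), (M3) and (M4iii). Abbreviate
\[
N=n^d,\qquad M=m_n^d,\qquad c=(M/N)^{1/2}\to0,\qquad G_i(s)=\{Y(s)/a_m\in D_i\}.
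\]
Let $\Lambda_i=\cals_n(h_i)$ for $i\le p$ and $\Lambda_{p+1}=\cals_n$. Fix $\lambda\in\R^{p+1}$ and set
\[
\xi_s=c\sum_{i=1}^{p+1}\lambda_i\one_{\Lambda_i}(s)\big(\one_{G_i(s)}-\P(G_i(0))\big),\qquad W=\sum_{s\in\Z^d}\xi_s.
\]
Each $\xi_s$ is centred, is a function of $Y(s)$, and vanishes for $s\notin\cals_n$.
Below, $K$ denotes constants that do not depend on $n$, on sites and lags, or on the parameters $k$ and $t$.

Since the $D_i$ are bounded away from $0$, we can fix $\epsilon>0$ with $G_i(s)\subset E(s):=E_\epsilon(s)$ for all $i$.
Write $\delta=\delta_\epsilon$. By \eqref{rv}, $\P(E(s))\le K/M$. Hence
\begin{equation}\label{rare}
|\xi_s|\le Kc\,(\one_{E(s)}+1/M),\qquad\text{and so}\qquad|\xi_s|\le Kc,\qquad\E|\xi_s|\le Kc/M.
\end{equation}
As $r_n\to\infty$, Fatou's lemma gives $\sum_{\|h\|>k}\tau_{ij}(h)\le\delta(k)$, which is finite for large $k$.
Thus the series $\Sigma_{ij}$ converge, and so does, absolutely,
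\[
\sigma^2:=\lambda^\top\Sigma\lambda=\sum_{h\in\Z^d}v(h),\qquad\text{where}\quad v(h)=\sum_{i,j}\lambda_i\lambda_j\tau_{ij}(h).
\]
We prove a law of large numbers at a fixed lag and then the CLT for $W$.

\begin{lemma}\label{lln}
For each fixed $h\in\Z^d$, we have $V(h):=\sum_s\xi_s\xi_{s+h}\to v(h)$ in $L^2$.
\end{lemma}

\begin{proof}
By stationarity,
\[
\E V(h)=\sum_{i,j}\lambda_i\lambda_j\,\frac{|\Lambda_i\cap(\Lambda_j-h)|}{N}\;M\cov\big(\one_{G_i(0)},\one_{G_j(h)}\big)\to v(h),
\]
because the fraction tends to $1$, $M\,\P(G_i(0))\P(G_j(0))\to0$, and \eqref{tau} holds.

Put $Z_s=\xi_s\xi_{s+h}$ and $g(u)=\min\{1/M,\alpha_{2,2}(\|u\|)\}$.
By \eqref{rare}, $|Z_s|\le Kc^2$ and $\E|Z_s|\le Kc^2/M$, so $|\cov(Z_s,Z_{s+u})|\le Kc^4/M$.
The distance between $\{s,s+h\}$ and $\{s+u,s+u+h\}$ is one of $\|u\|$, $\|u+h\|$, $\|u-h\|$.
Combining the last bound with \eqref{cov} therefore gives
\[
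|\cov(Z_s,Z_{s+u})|\le Kc^4\big(g(u)+g(u+h)+g(u-h)\big).
\]
Summing over $s\in\cals_n$ and $u\in\Z^d$ yields $\var V(h)\le K(M^2/N)\sum_ug(u)$, which tends to $0$ by (M2$^*$).
\end{proof}

\begin{lemma}\label{normal}
We have $\sigma^2\ge0$ and $W\std\caln(0,\sigma^2)$.
\end{lemma}

\begin{proof}
Let $\varphi_n(t)=\E e^{\im tW}$. Fix $k\ge1$ and take $n$ so large that $r_n\ge k$.
For each $s$, split $W=L_s+Q_s+R_s$ according to the distance from $s$:
\[
L_s=\sum_{\|h\|\le k}\xi_{s+h},\qquad Q_s=\sum_{k<\|h\|\le r_n}\xi_{s+h},\qquad R_s=\sum_{\|h\|>r_n}\xi_{s+h}.
\]
Adding and subtracting $e^{\im t(W-L_s)}$, we find
\begin{equation}\label{key}
\big|e^{\im tW}(1-\im tL_s)-e^{\im tR_s}\big|
\le\big|1-\im tL_s-e^{-\im tL_s}\big|+\big|e^{\im tQ_s}-1\big|
\le\tfrac12t^2L_s^2+|tQ_s|.
\end{equation}
Multiply the expression inside the first modulus by $\xi_s$, sum over $s$ and take expectations.
Since $\E[We^{\im tW}]=-\im\varphi_n'(t)$ and $\sum_s\xi_sL_s=\sum_{\|h\|\le k}V(h)$, this gives
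\begin{align*}
|\varphi_n'(t)+\sigma^2t\varphi_n(t)|
\le{}&|t|\,\E\Big|\sum_{\|h\|\le k}V(h)-\sigma^2\Big|+\frac{t^2}2\sum_s\E\big[|\xi_s|L_s^2\big]\\
&+|t|\sum_s\E|\xi_sQ_s|+\sum_s\big|\E[\xi_se^{\im tR_s}]\big|.
\end{align*}
We let $n\to\infty$ in these four terms, keeping $k$ fixed.
\begin{enumerate}
\item By Lemma~\ref{lln}, the first expectation tends to $|\sum_{\|h\|>k}v(h)|$.
\item By \eqref{rare}, $|L_s|\le Kk^dc$ and $\sum_s\E|\xi_s|\le KNc/M=K/c$. Hence
$\sum_s\E[|\xi_s|L_s^2]\le Kk^{2d}c\to0$.
\item By \eqref{rare} and $Nc^2=M$,
\[
\sum_s\E|\xi_sQ_s|\le KM\sum_{k<\|h\|\le r_n}\Big(\P\big(E(0)\cap E(h)\big)+M^{-2}\Big).
\]
There are $O(r_n^d)=o(M)$ lags in this sum, so the upper limit is at most $K\delta(k)$.
\item The variable $R_s$ is a function of $Y$ at no more than $N$ sites, all farther than $r_n$ from $s$.
As $\xi_s$ is centred, \eqref{cov} applied to $\cos(tR_s)$ and $\sin(tR_s)$ gives
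\[
\sum_s\big|\E[\xi_se^{\im tR_s}]\big|\le KNc\,\alpha_{1,N}(r_n)=K(MN)^{1/2}\alpha_{1,N}(r_n)\to0
\]
by (M4iii).
\end{enumerate}
Thus, for every $T>0$,
\[
\limsup_{n\to\infty}\ \sup_{|t|\le T}|\varphi_n'(t)+\sigma^2t\varphi_n(t)|\le T\Big(\sum_{\|h\|>k}|v(h)|+K\delta(k)\Big).
\]
Letting $k\to\infty$ and using (M3), we see that the left-hand side is $0$. Consequently
\[
e^{\sigma^2t^2/2}\varphi_n(t)-1=\int_0^te^{\sigma^2x^2/2}\big(\varphi_n'(x)+\sigma^2x\varphi_n(x)\big)\,dx\to0,\qquad t\in\R.
\]
So $\varphi_n(t)\to e^{-\sigma^2t^2/2}$. The bound $|\varphi_n|\le1$ forces $\sigma^2\ge0$, and L\'evy's continuity theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $1\le i\le p+1$ set
\[
\wh\mu_{i,n}=\frac M{|\Lambda_i|}\sum_{s\in\Lambda_i}\one_{G_i(s)},\qquad
\mu_{i,n}=M\,\P(G_i(0))\to\mu_i,\qquad
\Delta_i=\frac{\wh\mu_{i,n}-\mu_{i,n}}c.
\]
Then $W=\sum_i\lambda_i(|\Lambda_i|/N)\Delta_i$ and $|\Lambda_i|/N\to1$.
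Since $\lambda$ was arbitrary, Lemma~\ref{normal} and the Cram\'er--Wold device give $\Delta\std\caln(0,\Sigma)$.
In particular, $\wh\mu_{p+1,n}=\mu_{p+1,n}+c\Delta_{p+1}\to\mu(A)>0$ in probability.
On the event $\{\wh\mu_{p+1,n}>0\}$, whose probability tends to $1$, we have for $i\le p$
\[
\frac{\wh\rho_{AB,m_n}(h_i)-\rho_{AB,m_n}(h_i)}c
=\frac1c\Big(\frac{\wh\mu_{i,n}}{\wh\mu_{p+1,n}}-\frac{\mu_{i,n}}{\mu_{p+1,n}}\Big)
=\frac{\mu_{p+1,n}\Delta_i-\mu_{i,n}\Delta_{p+1}}{\mu_{p+1,n}\,\wh\mu_{p+1,n}}.
\]
The vector of these quantities equals $\mu(A)^{-2}F\Delta+o_{\P}(1)$, and $1/c=(n/m_n)^{d/2}$. This proves \eqref{clt}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bo} E.~Bolthausen. On the central limit theorem for stationary mixing random fields. {\em Ann. Probab.} 10 (1982), 1047--1050.

\bibitem{BK} S.~Buhl and C.~Kl\"uppelberg. Limit theory for the empirical extremogram of random fields. {\em Stochastic Process. Appl.} 128 (2018), 2060--2082. Numbering refers to arXiv:1609.04961.

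\bibitem{BK2} S.~Buhl and C.~Kl\"uppelberg. Generalised least squares estimation of regularly varying space-time processes based on flexible observation schemes. {\em Extremes} 22 (2019), 223--269. arXiv:1704.05656.

\bibitem{CDG} Y.~Cho, R.~A.~Davis and S.~Ghosh. Asymptotic properties of the empirical spatial extremogram. {\em Scand. J. Stat.} 43 (2016), 757--773. arXiv:1408.0412.

\bibitem{DMZZ} E.~Damek, T.~Mikosch, Y.~Zhao and J.~Zienkiewicz. Whittle estimation based on the extremal spectral density of a heavy-tailed random field. {\em Stochastic Process. Appl.} 155 (2023), 232--267. arXiv:2211.03260.

\bibitem{DM} R.~A.~Davis and T.~Mikosch. The extremogram: a correlogram for extreme events. {\em Bernoulli} 15 (2009), 977--1009.

\bibitem{De} J.~Dedecker. A central limit theorem for stationary random fields. {\em Probab. Theory Related Fields} 110 (1998), 397--426.

\bibitem{DE} C.~Dombry and F.~Eyi-Minko. Strong mixing properties of max-infinitely divisible random fields. {\em Stochastic Process. Appl.} 122 (2012), 3790--3811. Numbering refers to arXiv:1201.4645.

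\bibitem{Do} P.~Doukhan. {\em Mixing: Properties and Examples}. Springer, New York, 1994.

\bibitem{EM} M.~El Machkouri. Asymptotic normality of the Parzen--Rosenblatt density estimator for strongly mixing random fields. {\em Stat. Inference Stoch. Process.} 14 (2011), 73--84. arXiv:1008.1342.

\bibitem{IL} I.~A.~Ibragimov and Yu.~V.~Linnik. {\em Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, Groningen, 1971.

\bibitem{Re} S.~I.~Resnick. {\em Heavy-Tail Phenomena}. Springer, New York, 2007.

\bibitem{Ro} M.~Roos. Stein's method for compound Poisson approximation: the local approach. {\em Ann. Appl. Probab.} 4 (1994), 1177--1187.

\bibitem{St} C.~Stein. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. {\em Proc. Sixth Berkeley Symp. Math. Statist. Probab.} 2 (1972), 583--602.

\bibitem{Ti} A.~N.~Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. {\em Theory Probab. Appl.} 25 (1980), 790--809.

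\end{thebibliography}

\end{document}
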